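# Degenerate boundary layers in steady flow through a convex domain: the inviscid limit when inflow and outflow meet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\nu\to0$ of the steady two-dimensional Navier–Stokes equations in a smooth convex domain, with a prescribed boundary velocity $g$ that does not depend on $\nu$. As soon as fluid crosses the boundary, $g\cdot n$ has to change sign. At such turning points the outflow boundary layer degenerates and the inviscid vorticity may be unbounded, so that the theory of non-characteristic boundaries does not apply.

We justify the limit for all $g$ in a fixed neighbourhood of the trace of any positive shear flow, with no compatibility condition at the turning points. We solve the limiting Euler problem, show that viscous flows without backflow exist, and prove that they converge in $L^2$ at the optimal rate $\sqrt\nu$. We also compute their limiting dissipation. The proof carries the method of Dalibard and Saint-Raymond for degenerate Munk layers over to a nonlinear problem.

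## 1. Introduction

When a slightly viscous fluid is injected through one part of a wall and withdrawn through another, a layer of width $\nu/(g\cdot n)$ forms on the outflow part. Its study usually assumes that $g\cdot n$ stays away from zero on each permeable component of the boundary. In a smooth simply connected planar domain this assumption can never hold, because the boundary is connected and the total flux vanishes. Even the flow through a disc is excluded.

Our purpose is to treat this situation for steady flows. We are guided by the work of Dalibard and Saint-Raymond [DSR], who overcame a similar degeneracy for the linear Munk equation of ocean circulation.

### 1.1. The through-flow problem

We consider
$$
u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}
$$
Let $n$ be the outer normal, $a=g\cdot n$ and $\Gamma_\pm=\{\pm a>0\}$. The expected limit solves
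$$
U\cdot\nabla U+\nabla P=0,\quad \operatorname{div}U=0\ \text{ in }\Omega,\qquad U\cdot n=a\ \text{ on }\partial\Omega,\qquad U=g\ \text{ on }\Gamma_-. \tag{1.2}
$$

#### 1.1.1. State of the art

Solutions of (1.1) have been known to exist since Leray [Le], but his bounds are not uniform in $\nu$.

For time-dependent flows, the outflow layer was justified by Temam and Wang [TW] in a channel and by Gie, Hamouda and Temam [GHT] in curved domains. See [MWW] for recent progress, and [YMMV] for bounds on the dissipation and further references, including work of Guo and Yang. Steady layers with suction in a half-plane are studied in [MW+]. This theory concerns non-characteristic boundaries. Alekseenko [Al] allows an inlet and an outlet separated by walls which meet them along edges. Gie, Kelliher and Mazzucato [GKM] single out a change of sign of the normal velocity as a serious difficulty, already for the Euler equations, and exclude it.

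Steady limits along impermeable walls are obtained in [GN, GI, GZ, FGLT], among other works. Glass and Mucha [GM] treat arbitrary forces by letting the fluid cross the boundary in a suitably chosen way. Restrictions on the possible steady limits are derived in [GXX]. Turning points on a smooth boundary have been analysed for linear scalar equations [Gr, JT, DSR].

Problem (1.2) was proposed by Grad and Rubin [GR]. It has been solved near reference flows in a periodic channel [AV], in annular domains [SV1] and near a dipole in an exterior domain [SV2]. We know of no solution of (1.2) for an open set of data in a smooth bounded simply connected planar domain. Nor do we know of a proof that (1.1) converges to (1.2) in such a domain.

#### 1.1.2. Degeneracy at the turning points

Two singularities occur where $a$ vanishes. First, the width $\nu/a$ of the layer blows up. Second, the tangential component of (1.2) gives
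$$
\operatorname{curl}U=-a^{-1}\,\partial_s\big(P+\tfrac12|g|^2\big)\quad\text{on }\Gamma_- ,
$$
where $s$ is the arc-length. The vorticity is thus unbounded unless the numerator vanishes at the turning points. This would be a non-local condition on $g$, and we do not impose it.

#### 1.1.3. Stability of the stationary problem

Gronwall's lemma is not available for (1.1). Following [BC, DSR], we use instead a weight which is monotone along the flow. Fix $R$ such that $\rho=R-x\ge1$ in $\Omega$. For the linearization around the flow $e_1$, and for $\phi\in H^2_0(\Omega)$,
$$
\langle \nu\Delta^2\phi-\partial_x\Delta\phi,\ \rho\phi\rangle=\int_\Omega \tfrac12|\nabla\phi|^2+|\partial_x\phi|^2+\nu\rho|\Delta\phi|^2 .
$$
Writing $\|\cdot\|$ for the norm of $L^2(\Omega)$, we therefore measure velocities by
$$
\|w\|_\nu^2=\|w\|^2+\nu\|\nabla w\|^2 .
$$

**Definition 1.1.** A linear form $\mathcal E$ on $H^1_0(\Omega)^2$, depending on $\nu\in(0,1]$, is an *admissible remainder* if $|\mathcal E(W)|\le C\nu^{11/20}\|W\|_\nu$.

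What matters is that the exponent exceeds $1/2$. The error will then be small in $H^1$, and in $L^\infty$ by interpolation.

### 1.2. Geometrical preliminaries

We make the following assumptions.

* **(H1)** $\Omega\subset\mathbb R^2$ is bounded, convex and $C^\infty$. Its curvature is non-zero at the points where $n$ is vertical.
* **(H2)** $U_*=(V(y),0)$, where $V$ is smooth and $1/M<V<M$ on $\overline\Omega$ for some $M>1$.
* **(H3)** $g\in C^5(\partial\Omega)^2$, $\oint g\cdot n=0$, and $\delta:=\|g-U_*\|_{C^5(\partial\Omega)}\le\delta_0$.

Throughout, the positive constants $c,C,\delta_0,\nu_0$ depend only on $\Omega$, $V$ and $M$.

The arc-length runs counterclockwise, and $\tau=(-n_2,n_1)$. We set $\nabla^\perp=(\partial_y,-\partial_x)$ and $z=\operatorname{dist}(\cdot,\partial\Omega)$. The function $z$ is concave, and Hardy's inequality $\|f/z\|\le C\|\nabla f\|$ holds on $H^1_0(\Omega)$.

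By (H1), $n_1$ has exactly two zeros, both simple: the top point $N$ and the bottom point $S$. For $\delta_0$ small, $a$ also has exactly two zeros, both simple. These are the *turning points*, and $|a|$ is comparable to the distance from them.

Let $\Gamma^*_\pm=\{\pm n_1>0\}$ and $h=\min(y_N-y,\,y-y_S)$. Let $\sigma(x,y)=(x_-(y),y)$ be the horizontal projection of $\overline\Omega$ onto $\overline{\Gamma^*_-}$. Near $N$ and $S$, the function $\sqrt h$ is a smooth coordinate on each of the closed arcs $\overline{\Gamma_\pm^*}$. Hence $\sigma\in C^{1/2}(\overline\Omega)$, its restriction to $\overline{\Gamma^*_+}$ is smooth, and
$$
|x_-'|\le Ch^{-1/2},\qquad |x_-''|\le Ch^{-3/2},\qquad |\Omega\cap\{h<t\}|\le Ct^{3/2}. \tag{1.3}
$$

### 1.3. Main results

We work in the class of flows without backflow
$$
\mathcal K_M=\{u\in H^1(\Omega)^2\cap C(\overline\Omega)^2:\ u_1\ge 1/M,\ |u|\le M\}.
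$$

**Theorem 1.** *Assume (H1)–(H2). There is $\delta_0>0$ such that, under (H3), problem (1.2) has exactly one solution $U$ in $\mathcal K_M$. With a suitable additive constant in $P$,*
$$
\|U-U_*\|_{C^{1/2}(\overline\Omega)}+\|U_2/U_1\|_{C^{1,1/2}(\overline\Omega)}+\|P\|_{C^{1,1/2}(\overline\Omega)}\le C\delta. \tag{1.4}
$$

Let $J=(g-U)\cdot\tau$ be the tangential mismatch on $\partial\Omega$.

**Theorem 2.** *Assume (H1)–(H2). There are $\delta_0,\nu_0>0$ such that the following holds under (H3), for $0<\nu\le\nu_0$.*

1. *Problem (1.1) has a solution $u^\nu\in\mathcal K_M$.*
2. *Every solution in $\mathcal K_M$ has the form $u^\nu=U+b+w$. Here $b$ is the explicit boundary layer (3.3), which satisfies $|b|\le C\delta\min(1,\nu/z)$, and*
$$
\|w\|\le C\nu^{11/20},\qquad \|\nabla w\|\le C\nu^{1/20},\qquad \|w\|_{L^\infty}\le C\nu^{1/25}.
$$
3. *For any choice of such solutions, $\|u^\nu-U\|\le C\sqrt\nu$, and*
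$$
\lim_{\nu\to0}\frac{\|u^\nu-U\|^2}{\nu}=\int_{\Gamma_+}\frac{J^2}{2a}\,ds,\qquad
\lim_{\nu\to0}\nu\|\nabla u^\nu\|^2=\frac12\int_{\Gamma_+}aJ^2\,ds .
$$

**Remark 1.2 (Optimality).** By Theorem 1, $U$ does not depend on the values of $g\cdot\tau$ on $\Gamma_+$. Hence $J\not\equiv0$ for all but at most one choice of these values, and the rate $\sqrt\nu$ is then exact.

**Remark 1.3 (Comparison with earlier work).** The neighbourhood in (H3) does not shrink with $\nu$. The shear may be large, and no force or adjustment of the data is needed. The second limit is an exact steady counterpart of the two-sided bounds in [YMMV].

Three ideas come from [DSR]:

* a weighted estimate fixes the class of admissible remainders;
* the interior term is truncated near the degenerate points;
* the thin layer is used only on its domain of validity, and a layer of fixed width takes over elsewhere.

The use of Hardy's inequality for suction layers is as in [TW]. The additional ingredient is a nonlinear multiplier, the vertical displacement between viscous and inviscid streamlines. It yields a relative entropy identity, in the spirit of [Da], in which the unbounded vorticity of $U$ does not appear. Its linearization is a quotient of the kind used in [GN, GI, GZ].

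#### Outline of the paper

Section 2 identifies the scales. Section 3 constructs $U$ and $b$. Section 4 estimates the remainders and completes the proofs. The linear problem behind Theorem 1 is solved in Appendix A.

## 2. Multiscale analysis

### 2.1. Local coordinates and the scaled equation

In a collar $\{z<z_0\}$ we use the coordinates $(s,z)$, where $s$ is the arc-length of the nearest boundary point. Functions on $\partial\Omega$ are extended independently of $z$. Thus $\nabla z=-n$ and $\nabla^\perp z=\tau$.

On $\Gamma_+$, normal transport balances diffusion: $a\,\partial_zb+\nu\,\partial_z^2b=0$. This suggests $b\simeq Je^{-az/\nu}\tau$. On $\Gamma_-$ there is no decaying profile, which explains the boundary conditions in (1.2).

### 2.2. Domain of validity

The neglected tangential transport has size $|a'|/a$, against $a^2/\nu$ for the retained terms. The profile is therefore meaningful only for $a\gg\nu^{1/3}$. Closer to the turning points we freeze its width at $\nu^{2/3}$.

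Fix a smooth even function $\Lambda$ with $\Lambda=1$ on $[0,1]$, $1\le\Lambda\le2$ on $[1,2]$, and $\Lambda(t)=t$ for $t\ge2$. For $0<\nu\le1$ set
$$
\alpha=\nu^{1/3}\Lambda(\nu^{-1/3}a),\qquad Z=\alpha z/\nu .
$$
Then $\alpha$ is comparable to $\nu^{1/3}+|a|$, and
$$
|\nabla\alpha|\le C,\qquad|\nabla^2\alpha|\le C/\alpha,\qquad \nu\le\alpha^2,\qquad \oint\alpha^{-2}ds\le C\nu^{-1/3}, \tag{2.1}
$$
$$
\nabla Z=-\frac\alpha\nu\,n+\frac Z\alpha\nabla\alpha,\qquad z\le\alpha Z. \tag{2.2}
$$

## 3. Construction of the approximate solution

### 3.1. The interior term

**Proposition 3.1.** *For $\delta_0$ small, (1.2) has a solution with the following properties.*

* *(a) $U\in\mathcal K_M$, and (1.4) holds.*
* *(b) $J=0$ on $\Gamma_-$, and $J$ is Lipschitz on $\partial\Omega$ with constant $C\delta$.*
* *(c) $\|\nabla U\|_{L^{5/2}}\le C$ and $|\nabla U|\le Cz^{-1/2}$ in $\Omega$. In the collar, $|\nabla U|\le C(a^2+z)^{-1/2}$.*
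* *(d) For each $\nu\in(0,1]$, $\nabla U=F^\flat+F^\sharp$ with $\|F^\flat\|\le C\nu^{1/20}$ and $\|F^\sharp\|_{C^{1/2}(\overline\Omega)}\le C\nu^{-1/5}$.*

We straighten the streamlines and take as unknowns the pressure and the slope of the flow. Both are more regular than the velocity.

*Proof.* **First step: normalization of the data.** Let $\psi_*(y)$ be a primitive of $V$. Let $\psi_g$ be a primitive of $a$ on $\partial\Omega$, chosen $C\delta$-close to $\psi_*$ in $C^6$. Choose $Q=c_1\psi_*+c_2$, with $c_1>0$, having the same maximum and minimum as $\psi_g$. Then $c_1=1+O(\delta)$.

On $\partial\Omega$, both $Q$ and $\psi_g$ have exactly two critical points. There is thus a unique orientation-preserving homeomorphism $\kappa=(\kappa_1,\kappa_2)$ of $\partial\Omega$ with $\psi_g\circ\kappa=Q$. It maps $\Gamma^*_\pm$ onto $\Gamma_\pm$.

Near a critical point, consider the signed square root of the distance to the critical value. By Taylor's formula this is a local coordinate for each of the two functions, and the two coordinates are $C\delta$-close in $C^3$. Hence $\|\kappa-\mathrm{id}\|_{C^3}\le C\delta$.

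Set $G=g\circ\kappa$. Extend $\kappa_1$ and $G_2/G_1$ to functions $X$ and $\bar m$ on $\overline\Omega$, with $\|X-x\|_{C^3}+\|\bar m\|_{C^3}\le C\delta$. Since $d\psi_g=g_1\,dy-g_2\,dx$ along $\partial\Omega$,
$$
\partial_s\kappa_2=\bar m\,\partial_sX+G_1^{-1}\partial_sQ. \tag{3.1}
$$

**Second step: the reduced system.** Let $C_0^{1,1/2}$ be the space of functions in $C^{1,1/2}(\partial\Omega)$ which vanish on $\Gamma^*_-$, and put
$$
\mathcal X=\{(p,\mu)\in C^{1,1/2}(\overline\Omega)^2:\ \mu=0\text{ on }\Gamma^*_-\},\qquad
\mathcal Y=C^{1/2}(\overline\Omega)^2\times C_0^{1,1/2}.
$$
Fix $\zeta\in C_c^\infty(\Gamma^*_+;[0,1])$ equal to $1$ at the points of $\Gamma_+^*$ where $|n_2|\le1/2$. For small $(p,\mu)\in\mathcal X$ define
$$
m=\bar m+\mu,\qquad \mathfrak b=\big(p+\tfrac12|G|^2\big)\circ\sigma,\qquad \mathfrak u=\Big(\frac{2(\mathfrak b-p)}{1+m^2}\Big)^{1/2},
$$
and
$$
\begin{aligned}
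\mathcal F_1&=Q'\,\partial_x(1/\mathfrak u)-X_xm_y+X_ym_x,\\
\mathcal F_2&=Q'\,\partial_x(m\mathfrak u)+X_xp_y-X_yp_x,\\
\mathcal F_3&=\mu\,\partial_sX+(1/\mathfrak u-1/G_1)\,\partial_sQ+\zeta\textstyle\int_\Omega p\qquad\text{on }\partial\Omega .
\end{aligned}
$$

Consider the Banach algebra of functions $f$ such that $f,\partial_xf\in C^{1/2}(\overline\Omega)$ and $f|_{\overline{\Gamma^*_+}}\in C^{1,1/2}$. Composition with $\sigma$ maps $C^{1,1/2}(\partial\Omega)$ boundedly into it, since the result does not depend on $x$. Expanding in power series, we see that $\mathfrak u^{\pm1}$ depend smoothly on $(p,\mu)$ in this algebra.

On $\overline{\Gamma^*_-}$ we have $\mathfrak u=G_1$, so $\mathcal F_3=0$ there. Both factors of $(1/\mathfrak u-1/G_1)\partial_sQ$ vanish at $N$ and $S$, so this product belongs to $C_0^{1,1/2}$. Therefore $\mathcal F$ is a smooth map from a fixed ball of $\mathcal X$ into $\mathcal Y$, with
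$$
\mathcal F(0)=O(\delta),\qquad D\mathcal F(p,\mu)=\mathcal L+O(\delta+\|(p,\mu)\|_{\mathcal X}).
$$
Here $\mathcal L$ is the differential at $0$ when $g=U_*$:
$$
\mathcal L(p,\mu)=\Big(V^{-2}p_x-\mu_y,\quad p_y+V^2\mu_x,\quad V^{-2}n_1(p-p\circ\sigma)-n_2\mu+\zeta\textstyle\int_\Omega p\Big).
$$

**Lemma 3.2.** *The operator $\mathcal L:\mathcal X\to\mathcal Y$ is an isomorphism.*

This is proved in Appendix A. The contraction principle now gives a zero of $\mathcal F$ with $\|(p,\mu)\|_{\mathcal X}\le C\delta$.

**Third step: return to physical variables.** The equation $\mathcal F_1=0$ says that the form $m\,dX+\mathfrak u^{-1}dQ$ is closed. Write it as $dY$, with $Y\in C^{1,1/2}(\overline\Omega)$. By (3.1) and $\mathcal F_3=0$,
$$
\partial_s(Y-\kappa_2)=-\zeta\textstyle\int_\Omega p .
$$
Integrating over $\partial\Omega$ gives $\int_\Omega p=0$, and we may take $Y=\kappa_2$ on $\partial\Omega$.

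The map $\Phi=(X,Y)$ is $C\delta$-close to the identity in $C^{1,1/2}$, hence injective on the convex set $\overline\Omega$. It equals $\kappa$ on the boundary, so it is a diffeomorphism of $\overline\Omega$. Set
$$
\Psi=Q\circ\Phi^{-1},\qquad P=p\circ\Phi^{-1},\qquad U=\nabla^\perp\Psi=(\mathfrak u,m\mathfrak u)\circ\Phi^{-1}.
$$
Then $\Psi=\psi_g$ on $\partial\Omega$ and $U=g$ on $\Gamma_-$.

The equation $\mathcal F_2=0$ reads $dP\wedge dx=dU_2\wedge d\Psi$, that is, $U\cdot\nabla U_2+P_y=0$. Moreover $P+|U|^2/2=\mathfrak b\circ\Phi^{-1}$ is a function of $\Psi$, so $U\cdot(U\cdot\nabla U+\nabla P)=0$. Since $U_1>0$, (1.2) follows. The bounds on $(p,\mu)$ and $\Phi$ give (1.4), property (b), and the pointwise bounds defining $\mathcal K_M$.

**Fourth step: the singularity.** The gradient of $(\mathfrak u,m\mathfrak u)$ has the form $A_0+A_1\mathfrak b'(y)$, with $A_0,A_1$ bounded in $C^{1/2}(\overline\Omega)$. By (1.3),
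$$
|\mathfrak b'|\le Ch^{-1/2},\qquad \|\mathfrak b'\|_{C^{1/2}(\{h\ge t\})}\le C/t\quad(0<t\le1).
$$
Thus $|\nabla U|\le C\tilde h^{-1/2}$, where $\tilde h=h\circ\Phi^{-1}$. The function $\tilde h$ is Lipschitz, with $\tilde h\ge cz$ in $\Omega$ and $\tilde h\ge ca^2$ on $\partial\Omega$. Hence $\tilde h\ge c(a^2+z)$ in the collar. Together with the area bound in (1.3), this proves (c) and completes (a).

Finally, truncate $\nabla U$ smoothly between $\tilde h=t$ and $\tilde h=2t$. The part near the turning points is $O(t^{1/4})$ in $L^2$, and the rest is $O(1/t)$ in $C^{1/2}$. The choice $t=\nu^{1/5}$ gives (d). ∎

### 3.2. Lifting the outflow boundary condition

By (b), the function $j=J/\alpha$ satisfies $|j|\le C\delta$ and $|j'|\le C\delta/\alpha$. Take $\varrho\in C_c^\infty(-1,1)$ of integral $1$, and $\chi_0\in C_c^\infty([0,z_0))$ equal to $1$ near $0$. Set
$$
\tilde\jmath(s,z)=\chi_0(z)\int j(s-zt)\varrho(t)\,dt .
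$$
Then
$$
|\tilde\jmath|\le C\delta,\qquad |\nabla\tilde\jmath|+z|\nabla^2\tilde\jmath|\le \frac{C\delta}{\alpha+z}. \tag{3.2}
$$
Indeed, if $z\le c\,\alpha(s)$, then $\alpha$ is comparable to $\alpha(s)$ on $[s-z,s+z]$. We let the first derivative fall on $j$ and the second on the kernel. Otherwise we let all derivatives fall on the kernel.

The boundary layer is
$$
b=\nabla^\perp\big[\nu\tilde\jmath\,(1-e^{-Z})\big]=b^0+b^1, \tag{3.3}
$$
where
$$
b^0=\alpha\tilde\jmath\,e^{-Z}\tau,\qquad b^1=z\tilde\jmath\,e^{-Z}\nabla^\perp\alpha+\nu(1-e^{-Z})\nabla^\perp\tilde\jmath .
$$
Its lower order terms are measured, in the collar, by
$$
\Xi=e^{-Z/2}+\frac{\nu(1-e^{-Z})}{z(\alpha+z)}\le C\min\Big(1,\frac1Z,\frac\nu{z^2}\Big). \tag{3.4}
$$
The last bound uses $Z^{-2}\le\nu/z^2$. Note that $\|\Xi\|^2\le C\oint\nu\alpha^{-1}ds\le C\nu^{2/3}$.

**Lemma 3.3.** *The field $b$ is Lipschitz and divergence free, and $b=g-U$ on $\partial\Omega$. It satisfies*
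$$
|b^0|\le C\delta\alpha e^{-Z},\qquad |b^1|\le C\delta z\Xi,\qquad \Big|\partial_ib^0-\frac\alpha\nu n_ib^0\Big|+|\nabla b^1|\le C\delta\Xi, \tag{3.5}
$$
$$
|b|\le C\delta\min(1,\nu/z),\qquad |\nabla b|\le C\delta\min(1/\nu,\ \nu/z^2). \tag{3.6}
$$

*Proof.* The first two bounds follow from (3.2). Now differentiate $b^0$ and $b^1$. In $\partial_ib^0$, the normal part of $\nabla Z$ produces $(\alpha/\nu)n_ib^0$. The term $\nu(1-e^{-Z})\nabla\nabla^\perp\tilde\jmath$ is controlled by the second part of $\Xi$. Every other term is at most $C\delta(1+Z)^2e^{-Z}$, by (2.1), (2.2) and (3.2). This proves (3.5), and (3.6) follows from (3.4). At $z=0$ we have $b=J\tau=g-U$. ∎

## 4. Proof of convergence

The approximate solution $U+b$ leaves two remainders:
$$
\mathcal E_{\rm int}(W)=\nu\int\nabla U:\nabla W,\qquad
\mathcal E_{\rm bl}(W)=\int\big((U+b)\cdot\nabla b+b\cdot\nabla U\big)\cdot W+\nu\int\nabla b:\nabla W .
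$$

### 4.1. The remainder due to the interior term

**Lemma 4.1.** *The remainder $\mathcal E_{\rm int}$ is admissible.*

*Proof.* We use Proposition 3.1(d). The contribution of $F^\flat$ is at most $C\nu^{1/2+1/20}\|W\|_\nu$.

Extend $F^\sharp$ to $\mathbb R^2$ and mollify it at scale $\sqrt\nu$. The mollification error is $O(\nu^{-1/5+1/4})$, and the gradient of the mollified field is $O(\nu^{-1/5-1/4})$. Integrating the smooth part by parts, we bound the contribution of $F^\sharp$ by
$$
C\nu^{-1/5}\big(\nu^{5/4}\|\nabla W\|+\nu^{3/4}\|W\|\big)\le C\nu^{11/20}\|W\|_\nu.\qquad∎
$$

### 4.2. The remainder due to the boundary layer

**Lemma 4.2.** *We have $|\mathcal E_{\rm bl}(W)|\le C\nu^{7/12}\|W\|_\nu$. In particular $\mathcal E_{\rm bl}$ is admissible.*

*Proof.* Either $\alpha=|a|$, or $\alpha\le2\nu^{1/3}$ and then $z\ge\alpha^2Z/8$. In both cases Proposition 3.1(c) gives
$$
|\nabla U|\le C\alpha^{-1}(1+Z^{-1/2}). \tag{4.1}
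$$
Integrating along the normal, we get $|U\cdot n-a|\le C\nu\alpha^{-2}(1+Z)$.

On the support of $\tilde\jmath$, the difference $a-\alpha$ obeys the same bound:

* if $a\ge2\nu^{1/3}$, it vanishes;
* if $|a|\le2\nu^{1/3}$, its modulus is at most $4\nu^{1/3}\le C\nu\alpha^{-2}$;
* if $a\le-2\nu^{1/3}$, then $[s-z,s+z]$ meets $\Gamma_+$, so $\alpha=|a|\le Cz\le C\nu\alpha^{-2}Z$.

Thus $|U\cdot n-\alpha|\le C\nu\alpha^{-2}(1+Z)$ on that support. Using (3.4), (3.5) and $b^0\cdot n=0$, we obtain
$$
(U+b)\cdot\nabla b=\frac\alpha\nu\big((U+b^1)\cdot n\big)b^0+O(\Xi)=\frac{\alpha^2}\nu b^0+O(1/Z).
$$
By (4.1) and Proposition 3.1(c),
$$
|b\cdot\nabla U|\le C(1+Z^{-1/2})e^{-Z}+Cz^{1/2}\Xi\le C/Z .
$$
By (3.5), $\sum_i\partial_i(\alpha n_ib^0)=(\alpha^2/\nu)b^0+O(\Xi)$. An integration by parts therefore gives
$$
\nu\int\nabla b:\nabla W=-\int\frac{\alpha^2}\nu b^0\cdot W+O\Big(\int\Xi|W|+\nu\|\Xi\|\,\|\nabla W\|\Big).
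$$
The leading terms cancel, and $\nu\|\Xi\|\|\nabla W\|\le C\nu^{5/6}\|W\|_\nu$. Finally, by Hardy's inequality and (2.1),
$$
\int_{z<z_0}\frac{|W|}Z\le\Big\|\frac{\nu}{\alpha(z+\sqrt\nu)}\Big\|_{L^2(z<z_0)}\Big\|\Big(1+\frac{\sqrt\nu}z\Big)W\Big\|\le C\big(\nu^{3/2}\nu^{-1/3}\big)^{1/2}\|W\|_\nu.\qquad∎
$$

### 4.3. The weighted estimate

Let $v\in\mathcal K_{2M}$ be divergence free, with $v\cdot n=a$ on $\partial\Omega$. Write $v=\nabla^\perp\psi$, with $\psi=\Psi$ on $\partial\Omega$. On each vertical chord, $\psi$ and $\Psi$ are increasing and have the same end values. We may thus define the displacement $q$ by
$$
\Psi(x,y+q(x,y))=\psi(x,y).
$$
It belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$. Write $\hat f(x,y)=f(x,y+q(x,y))$. Differentiation gives
$$
\nabla^\perp q=\frac{v-\hat U}{\hat U_1}. \tag{4.2}
$$
In particular $|\nabla q|\le C$. Since $1+q_y=v_1/\hat U_1\ge c$, we also have $\|\hat f\|\le C\|f\|$. We set
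$$
w=v-U,\qquad W=\nabla^\perp(\rho q).
$$

**Proposition 4.3.** *Let $\delta_0$ be small.*

*(i) If $v=U$ on $\Gamma_-$, then $\|W\|\le C\|w\|$ and*
$$
\int_\Omega(v\cdot\nabla v)\cdot W\ge c\|w\|^2 .
$$
*(ii) If $v=U$ on $\partial\Omega$, then $W\in H^1_0(\Omega)^2$. For every $\nu\in(0,1]$,*
$$
\nabla W=\frac{\rho}{\hat U_1}\nabla w+\mathcal R,\qquad \|\mathcal R\|\le C\nu^{1/20}+C\nu^{-1/5}\|w\|^{1/2}.
$$

*Proof.* **First step: comparison of $w$ and $\nabla q$.** By concavity, $z(x,y+tq)\ge(1-t)z(x,y)$ for $0\le t\le1$. Hence Proposition 3.1(c) gives
$$
|\hat U-U|\le C|q|z^{-1/2}\le C|q|/z .
$$
We also have $|q|\le C|\psi-\Psi|$. Hardy's inequality, applied to $q$ and to $\psi-\Psi$, yields $\|\hat U-U\|\le C\min(\|\nabla q\|,\|w\|)$. By (4.2),
$$
c\|w\|\le\|\nabla q\|\le C\|w\|. \tag{4.3}
$$
The bound on $\|W\|$ follows.

**Second step: von Mises variables.** The maps $T_v=(x,\psi)$ and $T_U=(x,\Psi)$ are $C^1$ diffeomorphisms of $\Omega$ onto the same $C^1$ domain $D$, and they agree on $\partial\Omega$. Denote the variables in $D$ by $(\xi,\eta)$, and the inverse maps by $(\xi,Y_v)$ and $(\xi,Y_U)$.

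In this step, $v$ and $q$ are transported to $D$ by $T_v$, while $U$ is transported by $T_U$. Then $q=Y_U-Y_v$, and
$$
A:=\nabla Y_U=\Big(\frac{U_2}{U_1},\frac1{U_1}\Big),\qquad B:=\nabla Y_v=\Big(\frac{v_2}{v_1},\frac1{v_1}\Big)
$$
belong to $H^1(D)\cap C(\overline D)$.

The function $L(B)=(1+B_1^2)/(2B_2)$ has a positive definite Hessian on $\{B_2>0\}$, and $L'(B)=(v_2,-|v|^2/2)$. Since $\partial_x=\partial_\xi-v_2\partial_\eta$ and $\partial_y=v_1\partial_\eta$, the vorticity of $v$ equals $\operatorname{div}L'(B)$.

Recall that $v\cdot\nabla v=\nabla|v|^2/2+(\operatorname{curl}v)(-v_2,v_1)$ and $d\xi\,d\eta=v_1\,dx\,dy$. For $\phi\in C^1(\overline D)$ vanishing on $\partial D$, it follows that
$$
\int_\Omega(v\cdot\nabla v)\cdot\nabla^\perp(\phi\circ T_v)=-\int_D\operatorname{div}L'(B)\,\partial_\xi\phi .
$$
The same formula holds for $U$, with a vanishing left-hand side. Take $\phi=\rho q$, subtract, and put $K=L'(A)-L'(B)$:
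$$
I:=\int_\Omega(v\cdot\nabla v)\cdot W=\int_D\operatorname{div}K\,(\rho q_\xi-q).
$$
Introduce
$$
\begin{aligned}
H&=L(B)-L(A)-L'(A)\cdot(B-A),\\
H^*&=L(A)-L(B)-L'(B)\cdot(A-B),\\
\Theta&=L'(B)-L'(A)-L''(A)(B-A).
\end{aligned}
$$
Since $\nabla q=A-B$ and $\partial_\xi A=\nabla A_1$, we have
$$
K\cdot\nabla q=H+H^*,\qquad \partial_\xi H=K\cdot\nabla q_\xi+\Theta\cdot\nabla A_1 .
$$
On $\partial D$, $\nabla q$ is parallel to the outer normal $\mathsf n$, so $q_\xi\,K\cdot\mathsf n=\mathsf n_1K\cdot\nabla q$. Two integrations by parts, with $\rho'=-1$, now give
$$
I=\int_{\partial D}\rho H^*\mathsf n_1+\int_D\big(H^*+K_1q_\xi+\rho\,\Theta\cdot\nabla A_1\big). \tag{4.4}
$$

The factor $\mathsf n_1$ has the sign of $a$, and $H^*\ge0$ vanishes on the image of $\Gamma_-$. So the boundary term is non-negative.

The values of $A$ and $B$ stay in a compact convex subset of $\{B_2>0\}$ which depends only on $M$. Therefore $H^*\ge c|A-B|^2$ and $|\Theta|\le C|A-B|^2$. By (1.4), $|A_1|+|\nabla A_1|\le C\delta$. Also
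$$
K_1q_\xi=v_1(A_1-B_1)^2+A_1(U_1-v_1)(A_1-B_1)\ge-C\delta|A-B|^2 .
$$
For $\delta_0$ small we conclude that $I\ge c\int_D|A-B|^2$. Back in $\Omega$, this reads $I\ge c\|v-\hat U\|^2$. Assertion (i) follows from (4.2) and (4.3).

**Third step: the gradient of $W$.** If $v=U$ on $\partial\Omega$, then (4.2) shows that $W\in H^1_0$. Differentiating (4.2), we find
$$
|\mathcal R|\le C\Big(|\nabla U-\widehat{\nabla U}|+|\widehat{\nabla U}|\,|\nabla q|+|\nabla q|\Big).
$$
Insert the splitting of Proposition 3.1(d). The terms containing $F^\flat$ are $O(\nu^{1/20})$ in $L^2$, because $\nabla q$ is bounded. The others are bounded pointwise by $C\nu^{-1/5}(|q|^{1/2}+|\nabla q|)$. We conclude by (4.3), since $\|w\|\le C$. ∎

*Proof of Theorem 1.* Existence is given by Proposition 3.1. If $v\in\mathcal K_M$ also solves (1.2), then $v\cdot\nabla v$ is the gradient of an $H^1$ function. Hence $I=0$, and $v=U$ by Proposition 4.3(i). ∎

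### 4.4. Error estimates

We prove parts 2 and 3 of Theorem 2, for all $\nu\le1$. Let $u\in\mathcal K_M$ solve (1.1). For $\delta_0$ small, $v=u-b$ belongs to $\mathcal K_{2M}$ and equals $U$ on $\partial\Omega$. We test (1.1) with the corresponding field $W$:
$$
\int(v\cdot\nabla v)\cdot W+\nu\int\nabla w:\nabla W=-\mathcal E_{\rm int}(W)-\mathcal E_{\rm bl}(W)-\int(w\cdot\nabla b+b\cdot\nabla w)\cdot W .
$$
By (3.6) and Hardy's inequality, the last integral is bounded by $C\delta\nu\|\nabla w\|\|\nabla W\|$.

Put $E=\|w\|_\nu$ and $r=\sqrt\nu\,\|\mathcal R\|$, so that $\|W\|_\nu\le C(E+r)$. Proposition 4.3 and Lemmas 4.1 and 4.2 give
$$
cE^2-Er\le C(\nu^{11/20}+\delta E)(E+r),\qquad r\le C\nu^{11/20}+C\nu^{3/10}E^{1/2}.
$$
For $\delta_0$ small, the first inequality implies $E\le C(\nu^{11/20}+r)$. The second then yields $E\le C\nu^{11/20}+C\nu^{3/5}$. This proves the bounds on $\|w\|$ and $\|\nabla w\|$.

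For the uniform bound we use the $L^p$ theory of the Stokes system [Ga, Theorem IV.6.1]. For $F\in L^{5/2}$, the problem
$$
-\nu\Delta u'+\nabla p=-\operatorname{div}F,\qquad\operatorname{div}u'=0,\qquad u'|_{\partial\Omega}=g
$$
has a unique solution $u'=\mathcal S(F,g)$, and
$$
\|u'\|_{W^{1,5/2}}\le C\big(\nu^{-1}\|F\|_{L^{5/2}}+\|g\|_{C^1}\big).
$$
Apply this with $F=u\otimes u$. Together with Proposition 3.1(c) and (3.6), it gives $\|\nabla w\|_{L^{5/2}}\le C/\nu$. By interpolation and Morrey's inequality, with $\theta=1/105$,
$$
\|w\|_{L^\infty}\le C\|\nabla w\|^{1-\theta}\|\nabla w\|_{L^{5/2}}^{\theta}\le C\nu^{1/25}.
$$
Part 2 is proved. In particular,
$$
\|u-U_*\|_{L^\infty}\le C(\delta+\nu^{1/25}). \tag{4.5}
$$

We turn to part 3. Since $|b^1|\le C\nu/\alpha$, we have $\|b^1\|\le C\nu^{5/6}$. Therefore
$$
\|u-U-b^0\|\le C\nu^{11/20},\qquad \Big\|\partial_iu-\frac\alpha\nu n_ib^0\Big\|\le C .
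$$
For $k=0,1$, the change of variable $z=\nu Z/\alpha$ gives
$$
\frac1\nu\|\alpha^kb^0\|^2=\oint\!\int_0^\infty\alpha^{2k+1}\,\tilde\jmath(s,\nu Z/\alpha)^2\,e^{-2Z}\,(1+O(z))\,dZ\,ds .
$$
The integrand is bounded by $Ce^{-2Z}$. As $\nu\to0$, $\tilde\jmath(s,\nu Z/\alpha)$ tends to $J/a$ on $\Gamma_+$ and to $0$ on $\Gamma_-$. By dominated convergence, the limit is $\frac12\int_{\Gamma_+}a^{2k-1}J^2\,ds$. This proves part 3.

### 4.5. Existence of viscous flows without backflow

Consider the bounded open set
$$
\mathcal O=\{u\in C(\overline\Omega)^2:\ \min u_1>1/M,\ \max|u|<M\}.
$$
The map $u\mapsto\mathcal S(u\otimes u,g)$ is continuous and compact on $C(\overline\Omega)^2$. Its fixed points in $\overline{\mathcal O}$ are solutions of (1.1) in $\mathcal K_M$. We deform it in three stages.

* **From $g$ to $U_*$, along a segment.** All these data satisfy (H3). By (4.5) and (H2), there is no fixed point on $\partial\mathcal O$ if $\delta_0$ and $\nu_0$ are small.

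* **From $U_*$ to $e_1$, through the shear flows $U_t=((1-t)V+t,\,0)$.** Each $U_t$ solves (1.2) with its own boundary values, with zero slope and $b=0$. It satisfies (c) and (d) of Proposition 3.1 uniformly in $t$, and it stays at a fixed distance from $\partial\mathcal O$. Sections 4.1–4.4 therefore apply, and give $\|u-U_t\|_{L^\infty}\le C\nu^{1/25}$. After decreasing $\nu_0$, there is again no fixed point on $\partial\mathcal O$.

* **From $\mathcal S(u\otimes u,e_1)$ to the constant map $e_1$, through $\mathcal S(t\,u\otimes u,e_1)$.** Let $u\in\overline{\mathcal O}$ be a fixed point. Apply Proposition 4.3 with $v=u$ and $U=e_1$, so that $q=\psi-y\in H^2_0(\Omega)$. Since $\int q_x\Delta q=0$,
$$
0=t\int(u\cdot\nabla u)\cdot W+\nu\int\Delta q\,\Delta(\rho q)\ge\nu\int\rho|\Delta q|^2 .
$$
Hence $u=e_1$, which lies in $\mathcal O$.

By homotopy invariance, the Leray–Schauder degree of $u\mapsto u-\mathcal S(u\otimes u,g)$ on $\mathcal O$ equals $1$. So a fixed point exists, and Theorem 2 is proved. ∎

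## 5. Discussion: scope of the result

Theorem 2 is perturbative in the data, although not in the viscosity. The smallness of $\delta$ serves to solve (1.2), to keep $u-b$ free of backflow, to control the bending of streamlines in (4.4), and to absorb the layer by Hardy's inequality. Large data, non-convex domains and impermeable arcs are not covered.

We make no claim about solutions of (1.1) outside $\mathcal K_M$. We do not prove uniqueness in $\mathcal K_M$ at fixed $\nu$, but any two solutions in this class differ by $O(\nu^{1/25})$ in $L^\infty$. The exponents for $w$ have not been optimized, whereas the rate $\sqrt\nu$ and the constants in part 3 are exact.

## Appendix A. Proof of Lemma 3.2

**Injectivity.** Suppose that $\mathcal L(p,\mu)=0$. The form $\mu\,dx+V^{-2}(p-p\circ\sigma)\,dy$ is closed, so it equals $dq$ for some $q\in C^1(\overline\Omega)$. The boundary equation reads $\partial_sq=-\zeta\int p$. Hence $\int p=0$, and we may take $q=0$ on $\partial\Omega$. Moreover $\nabla q=0$ on $\Gamma_-^*$.

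The field $V^2\nabla q_x=V^2\nabla\mu=(-p_y,p_x)$ is divergence free. Testing it against $\nabla(\rho q)$ and integrating by parts in $x$, we get
$$
0=\frac12\int_{\Gamma^*_+}\rho V^2n_1|\nabla q|^2+\int_\Omega V^2\Big(\frac12|\nabla q|^2+q_x^2\Big).
$$
Thus $q=0$. It follows that $\mu=0$ and $\nabla p=0$, so $p=0$.

**Reduction to a Riemann–Hilbert problem.** It remains to show that $\mathcal L$ is Fredholm of index $0$. Put $f=p+iV^2\mu$. For $0\le t\le1$ let $\mathcal L_tf=(\bar\partial f,\mathcal B_tf)$, where $\mathcal B_tf=0$ on $\Gamma_-^*$ and
$$
\mathcal B_tf=\operatorname{Re}(\lambda_tf)-t\,n_1\,p\circ\sigma,\qquad \lambda_t=(t+(1-t)\zeta)\,n_1+in_2,\qquad\text{on }\Gamma^*_+ .
$$
These operators form a continuous family from $\mathcal X$ to $\mathcal Y$, and $\lambda_t$ never vanishes. Up to invertible multipliers and compact terms, $\mathcal L$ coincides with $\mathcal L_1$.

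We use the classical Schauder estimate for $\bar\partial$ [ADN, Ve]. If $\lambda$ is smooth and non-zero on an open set $\Gamma\subset\partial\Omega$, and $f$ vanishes on a fixed neighbourhood of $\partial\Omega\setminus\Gamma$, then
$$
\|f\|_{C^{1,1/2}}\le C\big(\|\bar\partial f\|_{C^{1/2}}+\|\operatorname{Re}(\lambda f)\|_{C^{1,1/2}(\Gamma)}+\|f\|_{C^0}\big). \tag{A.1}
$$
We claim that, for every $t$,
$$
\|f\|_{C^{1,1/2}}\le C\big(\|\mathcal L_tf\|_{\mathcal Y}+\|f\|_{C^1}\big). \tag{A.2}
$$
Multiplication by a smooth function of $y$ commutes with $\mathcal B_t$, and its commutator with $\bar\partial$ has order zero. By a partition of unity in $y$, two cases suffice.

* **$f$ is supported in $\{h\le\varepsilon\}$.** For $\varepsilon$ small, the corresponding boundary points have $\zeta=0$ and $|n_1|\le C\sqrt\varepsilon$. There
$$
\operatorname{Im}f=n_2^{-1}\big(t\,n_1(p-p\circ\sigma)-\mathcal B_tf\big).
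$$
The product $n_1(p-p\circ\sigma)$ is zero on $\Gamma^*_-$, and it vanishes with its derivative at $N$ and $S$. Hence
$$
\|\operatorname{Im}f\|_{C^{1,1/2}(\partial\Omega)}\le C\sqrt\varepsilon\,\|f\|_{C^{1,1/2}}+C\|f\|_{C^1}+C\|\mathcal B_tf\|_{C^{1,1/2}} .
$$
Apply (A.1) with $\lambda=i$ and $\Gamma=\partial\Omega$. We fix $\varepsilon$ so small that the first term is absorbed.

* **$f$ is supported in $\{h\ge\varepsilon/2\}$.** This set meets the boundary in two disjoint compact arcs, which we separate by a cutoff. On the inflow arc $\operatorname{Im}f=0$, so (A.1) bounds $f$ near that arc. This controls $p\circ\sigma$ on the outflow arc. We then apply (A.1) near the outflow arc with $\lambda=\lambda_t$.

By (A.2), each $\mathcal L_t$ is semi-Fredholm. Its index is therefore independent of $t$ [Ka, Chapter IV, §5].

**The index at $t=0$.** Set $\lambda=\lambda_0$ on $\Gamma^*_+$ and $\lambda=i$ on $\Gamma^*_-$. Inverting $\mathcal L_0$ amounts to solving $\bar\partial f=F$ and $\operatorname{Re}(\lambda f)=k$, for data $k$ vanishing on $\Gamma^*_-$.

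The coefficient $\lambda$ is smooth except for a change of sign at $S$. Along $\Gamma_+^*$ it passes from $-i$ to $i$ through the right half-plane, so its argument increases by $\pi$. After a conformal map onto the disc,
$$
\lambda=|\lambda|\,e^{i\theta/2+i\gamma(\theta)}
$$
with $\gamma$ smooth and periodic. Multiply $f$ by the exponential of a holomorphic function whose imaginary part is $\gamma$ on the circle, and remove $F$ by a Cauchy transform.

We are left with $\operatorname{Re}(e^{i\theta/2}f)=\tilde k$, where $f$ is holomorphic and $\tilde k$ is real, antiperiodic and of class $C^{1,1/2}$. Write $\tilde k=\sum_{l\in\mathbb Z}k_le^{i(l+1/2)\theta}$. The unique solution has boundary values $2\sum_{l\ge0}k_le^{il\theta}$. It is of class $C^{1,1/2}$, because the Hilbert transform is bounded on Hölder spaces. Thus $\mathcal L_0$ is invertible, and $\mathcal L$ has index $0$. ∎
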